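\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,body={15.6cm,23.5cm}]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\fin}{\hfill$\Box$\vspace{0.2cm}}

\begin{document}
\parskip 4pt

\begin{frontmatter}
\title{Large time convergence for viscous Hamilton--Jacobi equations and BSDEs with a singularity at zero gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniformly parabolic Hamilton--Jacobi equations on the torus whose Hamiltonian $H(x,p)$ is not Lipschitz at $p=0$. The model is $u_t-\Delta u=a(x)|Du|^q+f(x)$ with $0<q<1$, for which the strong maximum principle and the uniqueness of the ergodic profile can fail. We prove that every solution with bounded gradient still converges, after subtraction of a linear function of time, provided that $|p||D_pH|\to0$ as $p\to0$. The dimension is arbitrary, and no convexity, sign condition or particular modulus of continuity is required. In particular, all solutions of the model equation converge, for every $q\in(0,1)$. The condition is sharp in dimension four and higher: an arbitrarily small positive bound on $|p||D_pH|$ allows non-stationary time-periodic solutions. We also obtain the large time asymptotics of Markovian backward stochastic differential equations (BSDEs) with such generators.
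\end{abstract}

\begin{keyword}
Viscous Hamilton--Jacobi equation\sep Large time behaviour\sep Comparison theorem\sep Non-Lipschitz Hamiltonian\sep Ergodic BSDE
\MSC[2020] 35B40\sep 35K58\sep 35F21\sep 60H10
\end{keyword}
\end{frontmatter}

\section{Preliminaries and introduction}

Let $N\ge1$ and $\T^N:=\R^N/\Z^N$. Functions on $\T^N$ are identified with periodic functions on $\R^N$. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, $D$ for the gradient in the space variables, and $\osc w:=\max w-\min w$. The letter $C$ denotes a positive constant which may change from line to line.

We fix a H\"older continuous field $A$ of symmetric matrices on $\T^N$ with $\nu I\le A\le\nu^{-1}I$ for some $\nu\in(0,1]$, and we set
$$\LL w:=w_t-\tr(A(x)D^2w).$$
A function belongs to $\W$ on an open set if it lies locally in the parabolic Sobolev space $W^{1,2}_k$ for every $k<\infty$. Such a function and its gradient are continuous, and it is locally $C^{1,\alpha}$ in $x$ for every $\alpha<1$.

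We consider the equation
\begin{equation}\label{eq}
\LL u=H(x,Du),\qquad x\in\T^N,
\end{equation}
where the Hamiltonian $H:\T^N\times\R^N\to\R$ is always assumed to be continuous.

{\bf Definition 1.1}\ A solution of \eqref{eq} on a time interval $J$ is a continuous function on $J\times\T^N$ which belongs to $\W$ in the interior and satisfies \eqref{eq} almost everywhere. Subsolutions and supersolutions are defined by replacing equality with $\le$ and $\ge$.

{\bf Definition 1.2}\ We call $(c,V)$ an ergodic pair if $ct+V(x)$ is a solution of \eqref{eq}. A solution $u$ on $[0,\infty)$ is convergent if $u(t,\cdot)-ct\to V$ in $C^1(\T^N)$ as $t\to\infty$ for some ergodic pair $(c,V)$.

The basic convergence theorem for \eqref{eq} is due to Barles and Souganidis \cite{BS01}. It concerns locally Lipschitz Hamiltonians, and its proof applies the strong maximum principle to the difference of two solutions. Ley and Nguyen \cite{LN14} observed that all second-order convergence results known to them rested on this principle, except that of Cagnetti, Gomes, Mitake and Tran \cite{CGMT}, which uses convexity. Neither tool is available for
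\begin{equation}\label{model}
u_t-\Delta u=a(x)|Du|^q+f(x),\qquad 0<q<1.
\end{equation}
Indeed, let $N=1$, $f=0$ and $a(x)=-\frac{2\pi}{1-q}\cos2\pi x$. The constants are stationary solutions of \eqref{model}, and so is every periodic function $V$ with
$$V'(x)=|\sin2\pi x|^{q/(1-q)}\sin2\pi x.$$
Thus two distinct solutions can touch for all times, and the ergodic profile is not unique up to constants.

The question answered in this paper is whether the solutions of such equations still converge. To place our result, we list the closest situations in which the large time behaviour is known.
\begin{itemize}
\item $H$ is locally Lipschitz in $p$ and a time-independent gradient bound holds (see \cite{BS01,LN16}; see \cite{HMR,HL} for the corresponding results on BSDEs with generators Lipschitz in $z$).
\item The diffusion may degenerate, and $H$ is uniformly convex in $p$, or is locally Lipschitz with a convexity-type structure (see \cite{CGMT,LN14}).
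\item The equation is \eqref{model} in a bounded domain, with $a$ constant and $f=0$. Decay and extinction are studied in \cite{BD,BDL}. Convergence to one of a continuum of steady states was proved by Lauren\c{c}ot \cite{Lau} on an interval, and by Barles, Lauren\c{c}ot and Stinner \cite{BLS} for radial solutions in a ball.
\end{itemize}
None of these results applies to
$$H_1(x,p):=a(x)|p|^q+f(x)\quad\text{or}\quad H_2(x,p):=\frac{a(x)}{\ln(e+1/|p|)}+\sin(p_1+2\pi x_1),$$
where $0<q<1$ and $a,f$ are general continuous functions. Both Hamiltonians have at most linear growth and satisfy the following condition.
\begin{itemize}
\item $H$ is locally Lipschitz in $p$ on $\R^N\setminus\{0\}$, uniformly in $x$, and
\begin{equation}\label{cond}
|p|\,|D_pH(x,p)|\to0\quad\text{as }p\to0,\ \text{uniformly in }x.
\end{equation}
\end{itemize}
Theorem 3.1 shows that under this condition every solution with bounded gradient is convergent. When $H$ has at most linear growth, this covers every continuous initial datum (Corollary 3.1). More generally, if $|p||D_pH|$ is only bounded near $p=0$, the same theorem bounds the speed of the remaining oscillations by a constant multiple of its upper limit.

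Theorem 4.1 shows that both statements are sharp when $N\ge4$. For every $\eps>0$ there is a H\"older continuous $H$ with $|p||D_pH|\le\eps$ such that $u_t-\Delta u=H(x,Du)$ has a non-stationary time-periodic solution. We do not decide whether such examples exist for $N\le3$.

The convergence proof studies the function
$$m(h):=\lim_{t\to\infty}\max_x\big(u(t+h,x)-u(t,x)-ch\big).$$
If $m$ is not constant, a strictly concave function with slope $\lambda\ne0$ touches it from above. We show that $H(x,0)=c+\lambda$ at every corresponding contact point of two limiting solutions. A dilation of one of these solutions then forces $\lambda=0$.

Several ingredients are borrowed. Multiplying one solution by a factor close to $1$ is a classical device, used in \cite{BS00} for first-order equations and known as the $\theta$-technique for BSDEs \cite{BH}. Lemma 3.1 uses the polynomial approximation scheme of Campanato and Caffarelli \cite{Caf}. Section 4 uses a snowflake curve, as in Assouad \cite{Ass}, and Whitney's idea \cite{Whi} of a function which is not constant on a curve of critical points. Whitney-type functions also appear in Mather's examples of Aubry sets \cite{Mat}.

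Section 2 collects the comparison theorem and the a priori bounds. Section 3 proves convergence, Section 4 constructs the periodic solutions, and Section 5 treats BSDEs.

\section{Comparison theorem and a priori bounds}

In this section we prepare the compactness argument. We use the following standard facts on the operator $\LL-b\cdot D$, where $b$ is bounded and measurable; see \cite[Chapter VII]{Lie}.

{\bf (P1)} For $N+2<k<\infty$, the interior $W^{1,2}_k$ norm of $w$ is bounded in terms of $\sup|w|$ and the $L^k$ norm of $\LL w-b\cdot Dw$. It controls H\"older norms of $w$ and $Dw$. The linear Cauchy problem on $\T^N$ is solvable, and for smooth data the estimate holds up to the initial time.

{\bf (P2)} The weak and strong maximum principles and the Krylov--Safonov Harnack inequality hold in $\W$. The constants depend on $b$ only through $\sup|b|$.

{\bf Lemma 2.1}\ Let $w\in\W$ near $(t_0,x_0)$, and assume that $\LL w\le-\eta<0$ a.e.\ at nearby points with $t\le t_0$. Then $(t_0,x_0)$ is not a local maximum of $w$ relative to $\{t\le t_0\}$.

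{\bf Proof.}\ Otherwise, for small $\eta'>0$, the function $w-\eta'(|x-x_0|^2+t_0-t)$ is a subsolution for $\LL$ in a small backward cylinder and has a strict maximum at $(t_0,x_0)$. This contradicts the weak maximum principle.\fin

{\bf Theorem 2.1}\ If $u$ is a subsolution and $w$ is a supersolution of \eqref{eq}, then $t\mapsto\max_x(u-w)(t,x)$ is nonincreasing.

{\bf Proof.}\ Otherwise there are interior times $t'<t''$ and $\eta>0$ such that $u-w-\eta t$ attains its maximum over $[t',t'']\times\T^N$ at a time larger than $t'$. At that point $Du=Dw$. By continuity of $H$, $Du$ and $Dw$, we have $\LL(u-w-\eta t)\le-\eta/2$ nearby. This contradicts Lemma 2.1.\fin

The next assumption is used only to obtain solutions with bounded gradient.

{\bf (2A1)} There is a constant $K_0$ such that $|H(x,p)|\le K_0(1+|p|)$ for all $x,p$.

{\bf Lemma 2.2}\ Assume (2A1). For each $u_0\in C(\T^N)$, equation \eqref{eq} has a unique solution on $[0,\infty)$ with $u(0,\cdot)=u_0$, and $Du$ is bounded on $[1,\infty)\times\T^N$.

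{\bf Proof.}\ By (2A1), every solution satisfies
\begin{equation}\label{lin}
\LL u=b\cdot Du+f_1,\qquad |b|\le K_0,\quad |f_1|\le K_0,
\end{equation}
with measurable $b$ and $f_1$. For smooth $u_0$, approximate $H$ locally uniformly by Lipschitz Hamiltonians satisfying (2A1) with a common constant. By \eqref{lin}, (P1) and (P2), a subsequence of the corresponding solutions converges, together with its gradients, to a solution of \eqref{eq}. By Theorem 2.1 the solution map is nonexpansive in the uniform norm. This gives uniqueness and, with (P1), existence for continuous data.

On $[t,t+1]$, the function $u$ differs by at most $K_0$ from the solution $w$ of $\LL w=b\cdot Dw$ with $w(t,\cdot)=u(t,\cdot)$. Apply Harnack's inequality to $w-\min w(t,\cdot)$ and $\max w(t,\cdot)-w$. We obtain $\vartheta<1$, independent of $t$, such that
$$\osc u(t+1,\cdot)\le\vartheta\osc u(t,\cdot)+2K_0.$$
Hence $\osc u(t,\cdot)$ is bounded. Applying (P1) to $u-u(t,0)$ on $[t,t+2]$ gives the gradient bound.\fin

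{\bf Lemma 2.3}\ Let $u$ be a solution on $[0,\infty)$ whose gradient is bounded for $t\ge1$. Then $u-ct$ is bounded for a unique $c\in\R$.

{\bf Proof.}\ Let $K:=\sup_{t\ge0}\osc u(t,\cdot)<\infty$ and $G(t):=u(t,0)-u(0,0)$. By Theorem 2.1, $u(t+h,0)-u(t,0)$ lies between the minimum and the maximum of $u(h,\cdot)-u(0,\cdot)$. Therefore
$$|G(t+h)-G(t)-G(h)|\le2K,\qquad t,h\ge0.$$
So $G+2K$ is subadditive and $G-2K$ is superadditive. By Fekete's lemma, $c:=\lim_{t\to\infty}G(t)/t$ exists and $|G(t)-ct|\le2K$.\fin

\section{Large time convergence of solutions}

In this section we prove the main result. We work under the following assumption.

{\bf (3A1)} There is a nondecreasing function $\ell:[0,\infty)\to[0,\infty)$ such that, for all $x\in\T^N$ and $r>0$,
$$|p|\,|H(x,p)-H(x,p')|\le\ell(r)\,|p-p'|\qquad\text{whenever }|p|,|p'|\le r.$$
We write $\ell_0:=\lim_{r\downarrow0}\ell(r)$.

{\bf Remark 3.1}\ Suppose that $H$ is locally Lipschitz in $p\ne0$ and that $|p||D_pH|$ is bounded on bounded sets. Then (3A1) holds with
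\begin{equation}\label{ell}
\ell(r)=2\operatorname*{ess\,sup}_{x,\ 0<|p|\le r}|p||D_pH(x,p)|+2\sup_{x,\ |p|,|p'|\le r}|H(x,p)-H(x,p')|.
\end{equation}
If $|p-p'|\le|p|/2$, integrate along the segment from $p$ to $p'$. Otherwise use $|p|<2|p-p'|$. In particular, \eqref{cond} gives (3A1) with $\ell_0=0$.

{\bf Theorem 3.1}\ Assume (3A1). Let $u$ be a solution of \eqref{eq} on $[0,\infty)$ whose gradient is bounded for $t\ge1$, and let $c$ be given by Lemma 2.3. Then
\begin{equation}\label{speed}
\lim_{t\to\infty}\max_x|u(t+h,x)-u(t,x)-ch|\le C_*\ell_0h\qquad\text{for all }h>0,
\end{equation}
where $C_*$ depends only on $N$ and $\nu$. If $\ell_0=0$, then $u$ is convergent.

The proof needs two local lemmas. Since $H$ is only continuous, solutions need not be twice differentiable. The first lemma replaces the Hessian by a matrix which varies slowly with the scale. We write $\mathcal C_r:=(-r^2,r^2)\times B_r$, and $o(\cdot)$ refers to $r\to0$.

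{\bf Lemma 3.1}\ Assume that $A(0)=I$. Let $U\in\W$ near $(0,0)$, with $\LL U$ continuous and $DU(0,0)=0$, and put $f_0:=\LL U(0,0)$. Assume that, for some $\lambda\in\R$,
\begin{equation}\label{support}
U(\tau,0)\ge U(0,0)+\lambda\tau\qquad\text{for all small }|\tau|.
\end{equation}
Then there are symmetric matrices $Q_r$, depending smoothly on small $r>0$, such that
\begin{equation}\label{Q}
\sup_{\mathcal C_r}|DU-Q_rx|=o(r),\qquad r|Q_r'|+r^2|Q_r''|\to0,\qquad \tr Q_r\to\lambda-f_0.
\end{equation}

{\bf Proof.}\ Let $\alpha\in(0,1)$ be a H\"older exponent of $A$ and fix $k>(N+2)/\alpha$. Put
$$g:=U_t-\Delta U-f_0=(\LL U-f_0)+\tr((A-I)D^2U),$$
and let $\omega(r):=(|\mathcal C_r|^{-1}\int_{\mathcal C_r}|g|^k)^{1/k}$. Then
$$\omega(r)\le\sup_{\mathcal C_r}|\LL U-f_0|+Cr^{\alpha-(N+2)/k}\to0.$$
Consider the polynomials $P=\beta_0+\beta\cdot x+\mu t+\frac12Qx\cdot x$ with $Q$ symmetric and $\mu-\tr Q=f_0$. Let $P_r$ minimize $\sup_{\mathcal C_r}|U-P|$ among them, and denote the minimum by $r^2E(r)$.

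On $\mathcal C_r$, the difference $U-P_r$ is the sum of a caloric function and the heat potential of $g\mathbf 1_{\mathcal C_r}$. The potential is bounded by $Cr^2\omega(r)$. Adding to $P_r$ the parabolic Taylor polynomial of degree two of the caloric part gives
$$E(\theta r)\le C\theta E(r)+C\theta^{-2}\omega(r),\qquad 0<\theta\le1/2.$$
Fix $\theta$ with $C\theta\le1/2$ and iterate. It follows that $E(r)\to0$. By (P1) and scaling,
\begin{equation}\label{approx}
\sup_{\mathcal C_r}\Big(\frac{|U-P_{2r}|}{r^2}+\frac{|D(U-P_{2r})|}{r}\Big)+\frac1{|\mathcal C_r|}\int_{\mathcal C_r}|D^2(U-P_{2r})|\to0.
\end{equation}
Evaluating at the origin gives $P_{2r}(0,0)=U(0,0)+o(r^2)$ and $DP_{2r}(0,0)=o(r)$. Taking $\tau=\pm r^2/2$ in \eqref{support} then gives $\partial_tP_{2r}\to\lambda$. Hence $\Delta P_{2r}\to\lambda-f_0$.

Choose $\chi\in C_c^\infty(\mathcal C_1)$ with integral one, and set
$$Q_r:=r^{-N-2}\iint D^2U(t,x)\,\chi(t/r^2,x/r)\,{\rm d}t\,{\rm d}x.$$
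By \eqref{approx}, $Q_r-D^2P_{2r}\to0$. This proves the first and third statements in \eqref{Q}. The matrices $rQ_r'$ and $r^2Q_r''$ are given by the same formula with kernels of integral zero. In these formulas we may replace $D^2U$ by $D^2(U-P_{2r})$, so they tend to zero by \eqref{approx}.\fin

The second lemma is of Hopf type. It restricts the points at which a drift of size $1/|DU|$ allows a nonnegative supersolution to vanish.

{\bf Lemma 3.2}\ Let $U,v\in\W$ near $(0,0)$. Assume that $\LL U$ is continuous, that $DU(0,0)=0$, and that \eqref{support} holds. Assume also that $v\ge0$, that $v(0,0)=0$, that $v>0$ wherever $DU\ne0$, and that for some $\kappa\ge0$,
$$|DU|\,\LL v\ge-\kappa|Dv|\qquad\text{a.e.\ near }(0,0).$$
Then $|\lambda-\LL U(0,0)|\le C_0\kappa$, where $C_0$ depends only on $N$ and $\nu$.

{\bf Proof.}\ A linear change of the space variable gives $A(0)=I$ and multiplies $\kappa$ by at most $1/\nu$. So we assume $A(0)=I$. Put
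$$d:=|\lambda-\LL U(0,0)|,\qquad \delta:=\frac1{8(N+2)},$$
and suppose for a contradiction that $d>32\sqrt N\kappa/\delta$.

Let $Q_r$ be given by Lemma 3.1. For small $r$ we have $|Q_r|\ge d/(2\sqrt N)$. Hence $M_r:=Q_r/|Q_r|$ satisfies $r|M_r'|+r^2|M_r''|\to0$. For $t\le0$ define
$$\varrho:=(|x|^2-t)^{1/2},\qquad \xi:=|M_\varrho x|-\delta\varrho,\qquad G:=\{t\le0,\ 0<\varrho<r_0,\ \xi>0\},$$
with $\xi(0,0):=0$ and $r_0$ small. By \eqref{Q},
\begin{equation}\label{grad}
|DU|\ge\frac{d\,\delta}{4\sqrt N}\,\varrho\qquad\text{on }\overline G.
\end{equation}

Fix a point of $G$. Let $M$ be the value of $M_\varrho$ there, and let $n(x):=|Mx|$, with $M$ frozen. At this point $\delta\varrho\le n\le\varrho$ and $|Dn|\le1$. Moreover $|Dn|^2+n\Delta n=|M|^2=1$, so that
$$\Delta n\ge(1-|Dn|^2)/\varrho.$$
We also have $|D\varrho|\le1$ and $\Delta\varrho-\varrho_t\le(N+1)/\varrho$. As $\varrho\to0$, the derivatives falling on $M_\varrho$ contribute $o(1)$ to $D\xi$, and $o(1)/\varrho$ to $\xi_t$ and $D^2\xi$. Finally, $|D^2\xi|\le C/\varrho$ and $A=I+o(1)$. Therefore, uniformly in $G$,
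$$D\xi=Dn-\delta D\varrho+o(1),\qquad -\LL\xi\ge\frac{1-|Dn|^2-(N+1)\delta-o(1)}{\varrho}.$$
Since $0<\xi\le\varrho$, it follows for small $r_0$ that $|D\xi|\le2$ and
$$-\LL\xi+\frac{AD\xi\cdot D\xi}{2\xi}\ge\frac{1-\frac12|Dn|^2-(N+2)\delta-o(1)}{\varrho}\ge\frac1{4\varrho}.$$
Thus $w:=\xi^{3/2}$ satisfies $\LL w\le-3\xi^{1/2}/(8\varrho)$ and $|Dw|\le3\xi^{1/2}$. By \eqref{grad} and the lower bound on $d$,
\begin{equation}\label{barrier}
\LL w+\kappa\frac{|Dw|}{|DU|}\le\Big(-\frac38+\frac{12\sqrt N\kappa}{d\,\delta}\Big)\frac{\xi^{1/2}}{\varrho}<0\qquad\text{in }G.
\end{equation}

On the compact set $\overline G\cap\{\varrho=r_0\}$ we have $DU\ne0$, hence $v>0$. So $v\ge\beta w$ there for some $\beta>0$. On the rest of $\overline G\setminus G$ we have $w=0\le v$. If $\beta w-v$ had a positive maximum on $\overline G$, it would be attained in $G$, which is open relative to $\{t\le0\}$. At that point $Dv=\beta Dw$. By \eqref{barrier} and continuity, $\LL(\beta w-v)$ would be bounded above by a negative constant nearby. Lemma 2.1 excludes this. Hence $v\ge\beta w$ in $G$.

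For each small $r$ there is an $x$ with $|x|=r$ and $|M_rx|\ge r/\sqrt N$. Since $\delta\le1/(2\sqrt N)$, this gives
$$v(0,x)\ge\beta\Big(\frac r{2\sqrt N}\Big)^{3/2}.$$
On the other hand, $v(0,\cdot)$ is $C^{1,3/4}$ and attains its minimum $0$ at the origin. So $v(0,x)\le Cr^{7/4}$, a contradiction for small $r$.\fin

{\bf Proof of Theorem 3.1.}\ Replacing $u$ by $u-ct$ and $H$ by $H-c$, we may assume that $c=0$ and that $u$ is bounded. There are four steps.

{\bf First step: the limit set.}\ By (P1), the translates $u(t_n+\cdot,\cdot)$ with $t_n\to\infty$ are relatively compact for locally uniform convergence of the functions and their gradients. Let $\Omega$ be the set of all their limits. It is nonempty, compact for this convergence, and invariant under time translations. Its elements are solutions of \eqref{eq} on $\R$, and they and their gradients are uniformly bounded.

By Theorem 2.1, the limit
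$$m(h):=\lim_{t\to\infty}\max_x\big(u(t+h,x)-u(t,x)\big)$$
exists for every $h\in\R$. Consequently,
\begin{equation}\label{m}
\max_x\big(U(t+h,x)-U(t,x)\big)=m(h)\qquad\text{for all }U\in\Omega\text{ and }t,h\in\R.
\end{equation}
In particular, $m$ is bounded and continuous, and $m(0)=0$.

In the next two steps we fix $h,\lambda\in\R$ and $\eta>0$ such that
\begin{equation}\label{touch}
m(h+\tau)\le m(h)+\lambda\tau-\eta\tau^2\qquad\text{for all small }|\tau|,
\end{equation}
and we prove that $|\lambda|\le C_*\ell_0$ with $C_*:=C_0+1$.

{\bf Second step: the contact points.}\ For $U\in\Omega$ set
$$v_U(t,x):=m(h)+U(t,x)-U(t+h,x)\ge0.$$
Then $\LL v_U=H(x,DU)-H(x,DU-Dv_U)$. By (3A1),
\begin{equation}\label{v}
|DU|\,|\LL v_U|\le\ell(r)|Dv_U|\qquad\text{wherever }|DU|\le r\text{ and }|DU-Dv_U|\le r.
\end{equation}
Let $v_U(t_0,x_0)=0$. Apply \eqref{m} to the pairs of times $(t_0+\tau,t_0+h)$ and $(t_0,t_0+h+\tau)$. With \eqref{touch}, we obtain for small $|\tau|$
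\begin{align}
U(t_0+\tau,x_0)-U(t_0,x_0)&\ge m(h)-m(h-\tau)\ge\lambda\tau+\eta\tau^2,\label{low}\\
U(t_0+h+\tau,x_0)-U(t_0+h,x_0)&\le m(h+\tau)-m(h)\le\lambda\tau-\eta\tau^2.\nonumber
\end{align}
Subtracting gives
\begin{equation}\label{sep}
v_U(t_0+\tau,x_0)\ge2\eta\tau^2.
\end{equation}
Suppose that $DU(t_0,x_0)\ne0$. By \eqref{v}, $\LL v_U=b\cdot Dv_U$ near $(t_0,x_0)$ with $b$ bounded. The strong maximum principle gives $v_U(t_0+\tau,x_0)=0$ for small $\tau<0$, contrary to \eqref{sep}. Hence $DU=0$ at every zero of $v_U$.

Since also $Dv_U(t_0,x_0)=0$, for every $r>0$ the inequality \eqref{v} holds in a neighbourhood of $(t_0,x_0)$. In view of \eqref{low}, Lemma 3.2 applies at this point with $\kappa=\ell(r)$. Letting $r\to0$, we conclude that for all $U\in\Omega$,
\begin{equation}\label{contact}
v_U(t_0,x_0)=0\quad\Longrightarrow\quad DU(t_0,x_0)=0\ \text{ and }\ |\lambda-H(x_0,0)|\le C_0\ell_0.
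\end{equation}

{\bf Third step: dilation.}\ For $0<|\eps|<1$, let $(U_\eps,x_\eps)$ maximize
$$U(h,x)-(1+\eps)U(0,x)=m(h)-v_U(0,x)-\eps U(0,x)$$
over the compact set $\Omega\times\T^N$. Since $\min_xv_U(0,x)=0$, we have
\begin{equation}\label{small}
v_{U_\eps}(0,x_\eps)\le2|\eps|\sup|u|.
\end{equation}
Because $\Omega$ is invariant under time translations, $(0,x_\eps)$ is a maximum point of $U_\eps(t+h,x)-(1+\eps)U_\eps(t,x)$ on $\R\times\T^N$. Put $p_\eps:=DU_\eps(0,x_\eps)$. Then $DU_\eps(h,x_\eps)=(1+\eps)p_\eps$, and Lemma 2.1 gives
$$0\le H(x_\eps,(1+\eps)p_\eps)-(1+\eps)H(x_\eps,p_\eps).$$
By (3A1), or trivially if $p_\eps=0$, it follows that
$$\eps H(x_\eps,p_\eps)\le|\eps|\,\ell(2|p_\eps|).$$
Let $\eps\to0^\pm$ along sequences for which $(U_\eps,x_\eps)\to(U_\pm,x_\pm)$. By \eqref{small}, $v_{U_\pm}(0,x_\pm)=0$. By \eqref{contact}, $p_\eps\to0$. Therefore
$$H(x_+,0)\le\ell_0\qquad\text{and}\qquad H(x_-,0)\ge-\ell_0.$$
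Applying \eqref{contact} at these two points yields $|\lambda|\le C_*\ell_0$.

{\bf Fourth step: conclusion.}\ We claim that $m$ is Lipschitz with constant $C_*\ell_0$. Suppose that $m(h_2)-m(h_1)>\Lambda(h_2-h_1)$ with $h_1<h_2$ and $\Lambda>C_*\ell_0$. For small $\beta>0$, the function
$$\psi(h):=\Lambda(h-h_1)+\beta\big(1-e^{h_1-h}\big)$$
satisfies $(m-\psi)(h_2)>(m-\psi)(h_1)$. Since $m$ is bounded, $m-\psi$ attains its maximum over $[h_1,\infty)$ at some $h>h_1$. There $\psi''(h)<0$, so \eqref{touch} holds with $\lambda=\psi'(h)>C_*\ell_0$. This contradicts the third step. The same argument applied to $h\mapsto m(-h)$ completes the proof of the claim.

Thus $|m(h)|\le C_*\ell_0|h|$. The limit in \eqref{speed} equals $\max\{m(h),m(-h)\}$, so \eqref{speed} follows.

If $\ell_0=0$, then $m\equiv0$, and by \eqref{m} every element $V$ of $\Omega$ is a stationary solution. By Theorem 2.1, $\max_x|u(t,x)-V(x)|$ is nonincreasing in $t$. It tends to zero along a sequence, hence as $t\to\infty$. By the compactness in the first step, the convergence holds in $C^1(\T^N)$.\fin

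Theorem 3.1, Lemma 2.2 and Remark 3.1 give the following corollary.

{\bf Corollary 3.1}\ Assume (2A1), and (3A1) with $\ell_0=0$. Then the solution of \eqref{eq} is convergent for every continuous initial datum. In particular, this holds for \eqref{model} for all $N\ge1$, all $q\in(0,1)$ and all $a,f\in C(\T^N)$.

{\bf Remark 3.2}\ Corollary 3.1 applies to $H(x,p)=H_0(x,p)+a(x)\varphi(|p|)$, where $H_0$ is continuous and uniformly Lipschitz in $p$, $a$ is continuous, and $\varphi$ is any concave modulus of continuity. Indeed, concavity gives $\rho\,(\varphi(\rho)-\varphi(\rho'))\le\varphi(\rho)(\rho-\rho')$ for $0\le\rho'\le\rho$. Theorem 3.1 itself places no restriction on the growth of $H$ at infinity.

\section{Existence of time-periodic solutions}

In this section we take $A=I$ and show that the condition $\ell_0=0$ cannot be replaced by smallness of $\ell_0$. We write $\|y\|$ for the distance from $y$ to the integer lattice.

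{\bf Theorem 4.1}\ Let $N\ge4$. There is $c_*>0$ with the following property. For every $\kappa>0$ there is a bounded H\"older continuous Hamiltonian $H$ satisfying
\begin{equation}\label{kappa}
|p|\,|H(x,p)-H(x,p')|\le\kappa|p-p'|\qquad\text{for all }x,p,p',
\end{equation}
such that $u_t-\Delta u=H(x,Du)$ has a classical solution $U$ of period $1$ in time with
$$\max_x|U(t+\tfrac12,x)-U(t,x)|\ge c_*\kappa\qquad\text{for all }t.$$

We will construct two periodic barriers with no stationary function between them, and then choose $H$ to fit them. The barriers touch along a curve of dimension $5/2$.

{\bf Lemma 4.1}\ There is a curve $\gamma:\R\to\R^3$ with $\gamma(t+1)=\gamma(t)+e_1$ such that
$$C^{-1}\|t-t'\|^{2/5}\le\|\gamma(t)-\gamma(t')\|\le|\gamma(t)-\gamma(t')|\le C|t-t'|^{2/5}\qquad\text{for }|t-t'|\le1.$$

{\bf Proof.}\ For a segment $I$, let $S(I)$ be the double cone whose tips are the endpoints of $I$ and whose radius at the midpoint is $|I|/8$. The double cones of two distinct edges of $\Z^3$ meet at most in a common endpoint. If the edges are disjoint, the double cones are at distance at least $3/4$.

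Let $L=n^2$ and $M=n^5$ for a large integer $n$. We first build a self-avoiding lattice path from $0$ to $Le_1$ with exactly $M$ edges. Put $l_*:=\lfloor L/100\rfloor$, and fix a self-avoiding path $\pi_0=0,\pi_1,\dots,\pi_{l_*^2}$ in $\{0\}\times\{0,\dots,l_*\}^2$. Start with the straight path. For each even $j\in[L/3,2L/3]$, replace the edge from $je_1$ to $(j+1)e_1$ by a detour. The detour follows $je_1+\pi_i$ for $0\le i\le l_j$, takes one step in the direction $e_1$, and returns along $(j+1)e_1+\pi_i$. It adds $2l_j$ edges, where $0\le l_j\le l_*^2$ is at our disposal.

In this way we can add any even number of edges up to $L^3/C=n^6/C$. In particular, we can add $M-L$ edges. For large $n$, the double cones of all edges of the resulting path lie in $S([0,Le_1])$.

Let $\gamma^0(t):=te_1$, regarded as a path with unit edges. Obtain $\gamma^{j+1}$ from $\gamma^j$ by replacing each edge with a scaled copy of the above path, with edges parallel to the axes and traversed at constant speed. By induction, $\gamma^j$ is a self-avoiding path in $L^{-j}\Z^3$ which spends time $M^{-j}$ on each edge. During that time all later paths stay in the double cone of the edge. Hence $\gamma^j$ converges uniformly to a curve $\gamma$, and
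$$
\begin{array}{ll}
|\gamma(t)-\gamma(t')|\le2L^{-j}&\text{if }|t-t'|\le M^{-j},\\[2pt]
|\gamma(t)-\gamma(t')|\ge\frac34L^{-j}&\text{if }|t-t'|>2M^{-j}.
\end{array}
$$
We make the same replacements on every unit time interval, so that $\gamma(t+1)=\gamma(t)+e_1$. Since $L=M^{2/5}$ and $\gamma$ stays within distance $1/8$ of the first axis, the lemma follows.\fin

The next lemma gives a regular function whose minimum follows a rough path.

{\bf Lemma 4.2}\ Let $\zeta:\R\to\R$ be locally $2/5$-H\"older, with $\zeta(t+1)-\zeta(t)$ a fixed integer. There is a function $\phi_\zeta=\phi\in C^{1,2}(\T\times\T)$, with $\phi_t$ and $\phi_{yy}$ Lipschitz in $y$, such that, with $r:=\|y-\zeta(t)\|$,

(i) $C^{-1}r^{7/2}\le\phi\le Cr^{7/2}$, $\ |\phi_y|\le Cr^{5/2}$ and $|\phi_t|+|\phi_{yy}|\le Cr$;

(ii) $|\phi_y|\ge C^{-1}r^{5/2}$ if $r\le1/6$;

(iii) $\phi_t-\phi_{yy}>0$ at every point where $r>0$ and $\phi_y=0$.

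{\bf Proof.}\ For $0<\rho\le1$, let $\zeta_\rho$ be the mollification of $\zeta$ at scale $\beta\min(\rho,1/5)^{5/2}$. For small fixed $\beta>0$,
$$\pi|\zeta_\rho-\zeta|\le\rho/10,\qquad|\zeta_\rho'|\le C\rho^{-3/2}.$$
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, with $\chi'>0$ on $(1,2)$. Put $\sigma(y):=|\sin\pi y|$ and
$$\phi(t,y):=\int_0^1\chi\Big(\frac{\sigma(y-\zeta_\rho(t))}\rho\Big)\rho^{5/2}\,{\rm d}\rho.$$
Let $\bar r:=\sigma(y-\zeta(t))$, so that $2r\le\bar r\le\pi r$. The argument of $\chi$ differs from $\bar r/\rho$ by at most $1/10$. Hence the factor $\chi$ equals $1$ for $\rho\le\bar r/2.1$ and $0$ for $\rho\ge\bar r/0.9$.

Only the intermediate values of $\rho$, which are comparable to $r$, contribute to the derivatives. Each derivative in $y$ costs a factor $C/\rho$, and one derivative in $t$ costs $C\rho^{-5/2}$. This gives (i) and the boundedness of $\phi_{ty}$ and $\phi_{yyy}$ where $r>0$. Where $r=0$, the derivatives $\phi_y$, $\phi_{yy}$ and $\phi_t$ exist and vanish, by (i) and because $\phi(t+\tau,\zeta(t))\le C|\tau|^{7/5}$.

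Let $r\le1/6$, that is, $\bar r\le1/2$. For the contributing $\rho$ we have $|\zeta_\rho-\zeta|\le r/9$. So $\sigma'(y-\zeta_\rho(t))$ has a sign independent of $\rho$ and modulus at least $1$. When $\bar r/\rho\in[1.4,1.6]$, the factor $\chi'$ is bounded below. This proves (ii).

If $\bar r>0.45$, we may replace $\zeta_\rho$ by $\zeta_{1/5}$ in the integral, since for $\rho\le1/5$ the factor $\chi$ equals $1$ in both cases. In this region $\phi$ is therefore a positive constant multiple of $\sigma(y-\zeta_{1/5}(t))^{7/2}$. At its critical points in $y$ we have $\phi_t=0$ and $\phi_{yy}<0$. Together with (ii), this proves (iii).\fin

{\bf Proof of Theorem 4.1.}\ By adding dummy variables, it suffices to take $N=4$. Write $x=(y,z)\in\T^3\times\T$.

{\bf First step: the barriers.}\ Let $e(t):=(\cos2\pi t,\sin2\pi t)$. By Lemma 4.1,
$$|e(t)-e(t')|\le C\|\gamma(t)-\gamma(t')\|^{5/2}.$$
Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Ste} implies the following. A bounded function on a closed set whose increments are at most $C|y-y'|^{5/2}$ has a $C^{2,1/2}$ extension whose first and second derivatives vanish on that set. We apply this on $\gamma(\R)+\Z^3$. We then make the extension periodic, by multiplying it by a smooth compactly supported function whose integer translates sum to $1$ and summing over the translates. This yields $F\in C^{2,1/2}(\T^3;\R^2)$ with
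\begin{equation}\label{F}
|F(y)-e(t)|\le C\|y-\gamma(t)\|^{5/2},\qquad|DF(y)|\le C\|y-\gamma(t)\|^{3/2}.
\end{equation}

Using Lemma 4.2 for the coordinates of $\gamma$ and for the identity map, put
$$\Phi(t,y):=\sum_{i=1}^3\phi_{\gamma_i}(t,y_i),\qquad\Psi(s,z):=\phi_{\rm id}(s,z).$$
For small $\eps>0$ define
\begin{align*}
\underline u(t,x)&:=-\Phi(t,y)+\eps\,(F(y)-e(t))\cdot e(z),\\
\overline u(s,x)&:=\Psi(s,z)+\eps\,(F(y)\cdot e(s)-1).
\end{align*}
Both functions are $C^{1,2}$ and have period $1$ in time. With $R:=(F(y)-e(t))\cdot(e(z)-e(s))$, we have
\begin{equation}\label{diff}
\overline u(s,x)-\underline u(t,x)=\Phi+\Psi-\eps R+\eps\big(\cos2\pi(t-s)-1\big).
\end{equation}
Let $r:=\|y-\gamma(t)\|+\|z-s\|$. By \eqref{F},
\begin{equation}\label{R}
|R|\le Cr^{7/2},\qquad|DR|\le Cr^{5/2},\qquad|R_t|+|R_s|+|\Delta R|\le Cr.
\end{equation}
By Lemma 4.2(i), $\Phi+\Psi-\eps R\ge0$ for small $\eps$. Hence, with $x_*:=(\gamma(0),\frac12)$,
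\begin{equation}\label{order}
\underline u(t,\cdot)\le\overline u(t,\cdot)\ \text{ for all }t,\qquad\underline u(0,x_*)=0,\qquad\overline u(\tfrac12,x_*)=-2\eps.
\end{equation}

{\bf Second step: the Hamiltonian.}\ For $(t,s,x)\in\T\times\T\times\T^4$, put
$$\overline p:=D\overline u(s,x),\qquad\underline p:=D\underline u(t,x),\qquad\Gamma:=\LL\underline u(t,x)-\LL\overline u(s,x).$$
The last term of \eqref{diff} is annihilated by $\partial_t+\partial_s$. Therefore
$$\overline p-\underline p=D(\Phi+\Psi-\eps R),\qquad\Gamma=-(\partial_t+\partial_s-\Delta)(\Phi+\Psi-\eps R).$$
For small $\eps$, Lemma 4.2, \eqref{F} and \eqref{R} give
\begin{equation}\label{near}
|\overline p-\underline p|\ge C^{-1}r^{5/2},\qquad|\overline p|\le Cr^{3/2},\qquad|\Gamma|\le Cr\qquad\text{when }r\le1/6.
\end{equation}
We claim that, for small $\eps$, also
\begin{equation}\label{far}
|\overline p-\underline p|+\max(-\Gamma,0)>0\qquad\text{when }r\ge1/6.
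\end{equation}
For $\eps=0$, the equality $\overline p=\underline p$ means that each of the four functions $\phi$ is at a critical point. Each of them then has $\phi_t-\phi_{yy}\ge0$, by (i) and (iii). Since $r>0$, at least one of these inequalities is strict, so $\Gamma<0$. By compactness, \eqref{far} persists for small $\eps$. We now fix such an $\eps>0$.

Define
$$\Theta(p,p'):=\big(|p|^{5/3}+|p-p'|\big)^{2/5}-|p|^{2/3}.$$
This function is nonnegative and vanishes only when $p=p'$. As a function of the two numbers $|p|$ and $|p-p'|$, it is nonincreasing in the first and increasing in the second. So \eqref{near} gives $\Theta(\overline p,\underline p)\ge C^{-1}r$ when $r\le1/6$. By \eqref{far}, $\Theta(\overline p,\underline p)$ is bounded below by a positive constant on the compact set $\{r\ge1/6,\ \Gamma\ge0\}$. Hence there is a constant $K>0$ such that
\begin{equation}\label{key}
\Gamma\le K\,\Theta(\overline p,\underline p)\qquad\text{for all }t,s,x.
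\end{equation}
In the manner of McShane's extension formula, set
$$\widetilde H(x,p):=\max_{t\in\T}\big\{\LL\underline u(t,x)-K\,\Theta(p,D\underline u(t,x))\big\}.$$
Since $\Theta(p,p)=0$, the function $\underline u$ is a subsolution for $\widetilde H$. By \eqref{key}, $\overline u$ is a supersolution.

The function $\Theta$ is locally $2/5$-H\"older, and $\LL\underline u$ is $1/2$-H\"older in $x$, uniformly in $t$. So $\widetilde H$ is locally $2/5$-H\"older. It satisfies (2A1) because $\Theta(p,p')\le|p-p'|^{2/5}$. Differentiation gives $|p||D_p\Theta|\le\frac25+\frac23|p|^{2/3}$. Hence $\widetilde H$ is locally Lipschitz in $p\ne0$, and
\begin{equation}\label{Hp}
|p|\,|D_p\widetilde H(x,p)|\le K(1+|p|^{2/3}).
\end{equation}

{\bf Third step: the periodic solution.}\ Let $u$ be the solution for $\widetilde H$ with initial datum $\underline u(0,\cdot)$. By Theorem 2.1 and \eqref{order}, $\underline u\le u\le\overline u$. In particular $u(1,\cdot)\ge u(0,\cdot)$. By Theorem 2.1 again, the bounded sequence $u(n+\cdot,\cdot)$ is nondecreasing. By (P1), its limit $\widetilde U$ is a solution of period $1$, and it is classical by Schauder theory.

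Since $\underline u\le\widetilde U\le\overline u$, \eqref{order} gives $\widetilde U(0,x_*)-\widetilde U(\frac12,x_*)\ge2\eps$. The quantity $\max_x|\widetilde U(t+\frac12,x)-\widetilde U(t,x)|$ is nonincreasing and periodic in $t$. It is therefore constant, and at least $2\eps$.

Let $\Pi$ be the projection onto a closed ball centred at $0$ which contains the range of $D\widetilde U$. Then $\widetilde U$ is also a solution for the bounded H\"older Hamiltonian $\widehat H(x,p):=\widetilde H(x,\Pi p)$. By \eqref{Hp}, $|p||D_p\widehat H|$ is bounded. By \eqref{ell}, $\widehat H$ satisfies \eqref{kappa} with some constant $\kappa_1>0$. Finally, put $\theta:=\kappa/\kappa_1$ and
$$H(x,p):=\theta\widehat H(x,p/\theta),\qquad U:=\theta\widetilde U.$$
These have the required properties, with $c_*=2\eps/\kappa_1$.\fin

{\bf Remark 4.1}\ Theorem 4.1 shows that the linear dependence on $\ell_0$ in \eqref{speed} is optimal. By Theorem 2.1, convergence also fails for every initial datum at uniform distance less than $c_*\kappa/2$ from $U(0,\cdot)$.

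\section{Large time behaviour of Markovian BSDEs}

In this section we apply Corollary 3.1 to BSDEs. Let $B$ be an $N$-dimensional Brownian motion with its augmented filtration. Let $b$ and $\sigma$ be periodic and Lipschitz, with $\sigma(x)$ an invertible $N\times N$ matrix for every $x$. Let $X^x$ solve
$${\rm d}X_t=b(X_t)\,{\rm d}t+\sigma(X_t)\,{\rm d}B_t,\qquad X_0=x.$$
For $u_0\in C(\T^N)$ and $T>0$, consider
\begin{equation}\label{bsde}
Y_t=u_0(X^x_T)+\int_t^Tg(X^x_s,Z_s)\,{\rm d}s-\int_t^TZ_s\cdot{\rm d}B_s,\qquad t\in[0,T].
\end{equation}
A solution is called bounded if $Y$ is bounded and $\mathbb E\int_0^T|Z_s|^2\,{\rm d}s<\infty$.

{\bf (5A1)} The generator $g$ is uniformly continuous on $\T^N\times\R^N$ and satisfies (3A1) with $\ell_0=0$.

Ergodic BSDEs were introduced in \cite{FHT}, and the large time results of \cite{HMR,HL} assume a Lipschitz condition in $z$. For continuous generators of linear growth, Cohen and Fedyashov \cite{CF} proved existence for the ergodic equation. In the periodic setting, the next theorem gives convergence for generators such as $g(x,z)=a(x)|z|^q+f(x)$ with $0<q<1$.

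{\bf Theorem 5.1}\ Assume (5A1). Then \eqref{bsde} has a unique bounded solution $(Y^{T,x},Z^{T,x})$. There are a constant $c$, independent of $u_0$, and a function $V\in C^1(\T^N)$ such that
$$Y_0^{T,x}-cT\to V(x)\qquad\text{as }T\to\infty,\ \text{uniformly in }x.$$
Moreover, $\bar Y_t:=V(X_t^x)$ and $\bar Z_t:=(\sigma^\top DV)(X_t^x)$ solve the ergodic BSDE
$${\rm d}\bar Y_t=\big(c-g(X^x_t,\bar Z_t)\big)\,{\rm d}t+\bar Z_t\cdot{\rm d}B_t.$$

{\bf Proof.}\ Take $A=\frac12\sigma\sigma^\top$ and $H(x,p)=b(x)\cdot p+g(x,\sigma^\top(x)p)$. Then (2A1) holds, and (3A1) holds with $\ell_0=0$. Let $u$ be the solution of \eqref{eq} with initial datum $u_0$, and put
$$Y_t:=u(T-t,X^x_t),\qquad Z_t:=\sigma^\top(X^x_t)Du(T-t,X^x_t).$$
By It\^o's formula for Sobolev functions of a nondegenerate diffusion \cite[Section 2.10]{Kry}, this pair satisfies the differential form of \eqref{bsde} on $[0,T)$. The process $Y$ is bounded and continuous on $[0,T]$. It\^o's formula for $Y^2$ and the linear growth of $g$ give $\mathbb E\int_0^T|Z_s|^2\,{\rm d}s<\infty$. So $(Y,Z)$ is a bounded solution.

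Uniqueness follows from the comparison theorem of Fan \cite[Theorem 2.1]{Fan}; see also Jia \cite{Jia}. On a finite horizon, it orders bounded solutions according to their terminal values whenever the generator is independent of $y$ and uniformly continuous in $z$, uniformly in $(\omega,t)$.

Thus $Y_0^{T,x}=u(T,x)$, and the convergence follows from Corollary 3.1. By Theorem 2.1 of the present paper, $c$ does not depend on $u_0$. The last assertion follows from It\^o's formula applied to $V$.\fin

\end{document}
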